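\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Mutations of reflections]{Mutations of reflections and the Lee--Lee--Mills conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quasi-Cartan companion of a quiver defines a tuple of reflections, and this tuple can be mutated along with the $c$-vectors. Lee, Lee and Mills conjectured that the companion can always be chosen, by ordering the vertices, so that the mutated reflections depend only on the seed and not on the path leading to it. We show that the conjecture is false in every rank $n\geq 5$. The obstruction is a system of reflection group relations of the kind found by Seven, which no choice of signs can satisfy. We also prove that the reflections do depend only on the seed whenever their Gram matrices stay bounded, entry by entry, by the exchange matrices. As an application, we establish the conjecture for all mutation-acyclic quivers, all triangulations of unpunctured surfaces, the quivers of reduced words, and all quivers with at most three vertices.
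\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $c$-vectors of an acyclic cluster algebra are real roots of a Kac--Moody algebra, and a mutation acts on them by reflections \cite{ST,S2}. For a quiver with oriented cycles there is no preferred root system, but one can choose a quasi-Cartan companion and mutate its reflections by the same rule. Lee, Lee and Mills \cite{LLM} conjectured that, for a suitable companion, the outcome is always an invariant of the seed. In this paper we disprove their conjecture. We also give a sufficient condition for its conclusion, and we verify this condition for several of the main families of quivers.

We begin by fixing notation. Let $B=(b_{ij})$ be a skew-symmetric $n\times n$ integer matrix. We identify it with the quiver having $[b_{ij}]_+=\max(b_{ij},0)$ arrows from $i$ to $j$. For a sequence $w$ of vertices, mutating the $n\times 2n$ matrix $[B\ I]$ along $w$ gives a matrix $[B^w\ C^w]$. The rows $c_i^w$ of $C^w$ are the \emph{$c$-vectors}. Each of them is nonzero, with all entries nonnegative or all nonpositive \cite{DWZ2}, and we write $\epsilon_i^w=\pm1$ for its sign. If $wk$ denotes $w$ followed by $k$, then
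\begin{equation}
\label{eq:c}
c_k^{wk}=-c_k^w,\qquad c_i^{wk}=c_i^w+[\epsilon_k^wb_{ik}^w]_+\,c_k^w\quad (i\neq k).
\end{equation}

Let $A=(a_{ij})$ be a symmetric integer matrix with $a_{ii}=2$ and $A\equiv B \pmod 2$. We call $(B,A)$ a \emph{pair}. The main examples are given by the \emph{quasi-Cartan companions} of $B$, for which $|a_{ij}|=|b_{ij}|$ when $i\neq j$ \cite{BGZ}. Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\ZZ^n$ and put $(\alpha_i,\alpha_j)=a_{ij}$. A vector $l$ with $(l,l)=2$ defines the reflection $s_l(x)=x-(x,l)l$. Starting from $l_i=\alpha_i$, we define vectors $l_i^w$ by
\begin{equation}
\label{eq:l}
l_k^{wk}=-l_k^w,\qquad
l_i^{wk}=\begin{cases}s_{l_k^w}(l_i^w)&\text{if }\epsilon_k^wb_{ik}^w>0,\\ l_i^w&\text{otherwise}\end{cases}\quad(i\neq k).
\end{equation}
They form a basis of $\ZZ^n$, whose Gram matrix we denote by $A^w=(a^w_{ij})$. The \emph{mutated reflections} are $r_i^w=s_{l_i^w}$. Thus a mutation at $k$ conjugates $r_i^w$ by $r_k^w$ if $\epsilon_k^wb_{ik}^w>0$, and leaves it unchanged otherwise. These are the transformations denoted by $\pi(r_i^w)$ in \cite{LLM,EJLL}, and up to sign the $l_i^w$ are the $l$-vectors of those papers. We say that $A$ is \emph{consistent} if
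\[
C^w=C^{w'}\quad\Longrightarrow\quad r_i^w=r_i^{w'}\ \text{ for all } i .
\]

A linear ordering $\prec$ of the vertices determines a companion $A_\prec$, with $a_{ij}=a_{ji}=b_{ij}$ for $i\prec j$. The ordering is called \emph{pseudo-acyclic} if $A_\prec$ is consistent. The following was stated for all skew-symmetrizable matrices; we quote the skew-symmetric case.

\begin{conjecture}[{\cite[Conjecture 1.9]{LLM}}]
\label{conj}
Every quiver has a pseudo-acyclic ordering.
\end{conjecture}

For an acyclic quiver one may take $A_\prec$ to be the generalized Cartan matrix. Then $l_i^w=c_i^w$, and the conjecture follows from the work of Speyer--Thomas \cite{ST} and Seven \cite{S2}. Ervin, Jackson, Lee and Lee \cite{EJLL} proved it for all quivers of mutation type $A_n$, using the relations of Barot and Marsh \cite{BM}. They expected it to hold also in type $D_n$ and for unpunctured surfaces.

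Our starting point is Seven's paper \cite{S3}. There a basis of roots is mutated together with the exchange matrix, and a small entry in a mutated matrix is turned into a relation among the original reflections. This gives relations attached to oriented cycles, and also to families of cycles sharing an edge. We use the idea in the opposite direction: consistency forces relations of both kinds, and these become equations for the signs in $A$. The equations can be contradictory.

Let $Q_5$ be the quiver on the vertices $u,v,1,2,3$ with three arrows $u\to v$ and the single arrows
\[
1\to2\to3\to1,\qquad v\to i\to u\quad(i=1,2,3).
\]
Let $Q_{10}$ be the quiver on the vertices $v$ and $x_i,y_i,z_i$ ($i\in\ZZ/3\ZZ$) with the single arrows
\[
x_i\to x_{i+1}\to z_i\to x_i,\qquad y_{i+1}\to y_i\to z_i\to y_{i+1},
\]
and one arrow from $v$ to each of the other nine vertices.

\begin{theorem}
\label{th:false}
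Suppose that $B$ contains $Q_5$ or $Q_{10}$ as a full subquiver. Then no quasi-Cartan companion of $B$ is consistent. In particular, Conjecture~\ref{conj} fails in every rank $n\geq5$, and it fails for quivers without multiple arrows. For each fixed $N\geq1$, the proportion of counterexamples among the quivers on $n$ labeled vertices with all $|b_{ij}|\leq N$ tends to $1$ as $n\to\infty$.
\end{theorem}

In \cite{S3} the mutated Gram matrices are all companions. For our positive results we replace this equality of absolute values by an inequality. We call a pair $(B,A)$ \emph{dominated} if $|a_{ij}|\leq|b_{ij}|$ for all $i\neq j$, and \emph{totally dominated} if $(B^w,A^w)$ is dominated for every $w$. The \emph{signed quiver} of a dominated pair is the quiver $B$ in which, for $b_{ij}>0$, exactly $(b_{ij}+a_{ij})/2$ of the arrows $i\to j$ are declared odd and the others even. A potential over $\CC$, in the sense of \cite{DWZ}, is \emph{odd} if each of its cycles passes through odd arrows an odd number of times.

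\begin{theorem}
\label{th:criterion}
For a dominated pair $(B,A)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(B,A)$ is totally dominated;
\item[(ii)] its signed quiver has an odd non-degenerate potential.
\end{enumerate}
If they hold, then $A$ is consistent. Moreover, each coordinate of $l_i^w$ is at most the corresponding coordinate of $c_i^w$ in absolute value.
\end{theorem}

The proof shows that $c_i^w$ and $l_i^w$ are, up to sign, the dimension vector and the superdimension vector of one and the same module. It needs no description of the cycles in the exchange graph. As an application we obtain the following, which includes the theorem of \cite{EJLL} and both cases proposed there.

\begin{theorem}
\label{th:classes}
Each of the following quivers has a pseudo-acyclic ordering:
\begin{enumerate}
\item[(i)] a quiver which is mutation-equivalent to an acyclic quiver;
\item[(ii)] the quiver of a triangulation of a marked surface without punctures;
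\item[(iii)] the quiver attached in \cite[Section 6]{BIRS} to a reduced word in the Weyl group of a symmetric generalized Cartan matrix, with the last vertex of each letter deleted;
\item[(iv)] a quiver with at most three vertices.
\end{enumerate}
\end{theorem}

Hence the smallest quiver violating the conjecture has four or five vertices. We do not decide the case of four vertices, and we do not claim that total domination is necessary for consistency. Our positive results concern skew-symmetric matrices only.

The tools used for Theorem~\ref{th:criterion} have the following sources. The genericity argument for potentials is adapted from Derksen--Weyman--Zelevinsky \cite{DWZ}, and graded potentials were mutated by Amiot and Oppermann \cite{AO}. The realization of $c$-vectors as classes of simple objects comes from Keller--Yang \cite{KY} and Nagao \cite{Na}; see also \cite{Ke}. The use of an extra grading to deform the action of spherical twists on a Grothendieck group goes back to Khovanov and Seidel \cite{KS}.

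Section~\ref{sec:pre} collects what we need about pairs, potentials and hearts, and the theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:pre}

We first describe the effect of \eqref{eq:l} on Gram matrices. It is the mutation of companions from \cite{BGZ,S3}, extended to arbitrary pairs.

\begin{definition}
\label{def:mut}
For a pair $(B,A)$, a vertex $k$ and a sign $\epsilon$, we put $\mu_k^\epsilon(B,A)=(\mu_k(B),A')$. Here $a'_{ii}=2$ for all $i$, and for distinct $i,j\neq k$,
\begin{align*}
a'_{ij}&=\begin{cases}a_{ij}-a_{ik}a_{kj}&\text{if exactly one of $\epsilon b_{ik}$, $\epsilon b_{jk}$ is positive},\\ a_{ij}&\text{otherwise},\end{cases}\\
a'_{ik}=a'_{ki}&=\begin{cases}a_{ik}&\text{if }\epsilon b_{ik}>0,\\-a_{ik}&\text{otherwise}.\end{cases}
\end{align*}
\end{definition}

By \eqref{eq:l} we have $(B^{wk},A^{wk})=\mu_k^\epsilon(B^w,A^w)$ with $\epsilon=\epsilon_k^w$. In the first case of the formula for $a'_{ij}$, the entry $b_{ij}$ changes by $\pm b_{ik}b_{kj}$, and in the second case it does not change. So $\mu_k^\epsilon(B,A)$ is again a pair, and
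\begin{equation}
\label{eq:parity}
A^w\equiv B^w\pmod 2\qquad\text{for all }w.
\end{equation}
If $(B,A)$ is dominated, then $b_{ik}=0$ implies $a_{ik}=0$. The rule then becomes, for either $\epsilon$,
\begin{equation}
\label{eq:dom-mut}
a'_{ij}=\begin{cases}a_{ij}-a_{ik}a_{kj}&\text{if }b_{ik}b_{kj}>0,\\a_{ij}&\text{otherwise}.\end{cases}
\end{equation}

By a \emph{sign change} we mean multiplying the $i$th row and the $i$th column of $A$ by $-1$, for some $i$. Sign changes commute with the operations $\mu_k^\epsilon$. On a signed quiver, a sign change switches the parity of all arrows at $i$, so it preserves the parity of every cycle.

\begin{lemma}
\label{lem:invariance}
Let $(B,A)$ be a dominated pair. Then $\mu_k^+(B,A)$ and $\mu_k^-(B,A)$ differ by a sign change, and $\mu_k^+\mu_k^+(B,A)$ differs from $(B,A)$ by a sign change. If $(B,A)$ is totally dominated, then so is every pair obtained from it by sign changes and operations $\mu_k^\pm$.
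\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:dom-mut} and the formula for $a'_{ik}$. For the second, note that $b_{ik}=0$ implies $a'_{ik}=0$, so \eqref{eq:dom-mut} also applies to the second mutation. When $b_{ik}b_{kj}>0$ we have $a'_{ik}a'_{kj}=-a_{ik}a_{kj}$, so the second mutation restores $a_{ij}$. Each $a_{ik}$ with $i\neq k$ is multiplied by $-1$ in total.

For the last assertion, consider all pairs obtained from the $(B^w,A^w)$ by sign changes. They are dominated, and by the first assertion their set is closed under all $\mu_k^\pm$.
\end{proof}

We turn to quivers with potentials, for which we refer to \cite{DWZ}. Let $Q$ be a $2$-acyclic quiver, that is, one without loops or oriented $2$-cycles, and let $W$ be a potential on $Q$. The \emph{premutation} at $k$ adds an arrow $[\beta\gamma]\colon i\to j$ for each path $i\xrightarrow{\beta}k\xrightarrow{\gamma}j$, and replaces each arrow $\beta$ at $k$ by a reversed arrow $\beta^\star$. Its potential is $[W]+\sum[\beta\gamma]\gamma^\star\beta^\star$. The mutation $\mu_k(Q,W)$ is the reduced part of the premutation. It is well defined and involutive up to right-equivalence \cite[Theorems 4.6, 5.2, 5.7]{DWZ}. We say that $W$ is \emph{non-degenerate along $w$} if all the quivers met while mutating $(Q,W)$ along $w$ are $2$-acyclic. It is \emph{non-degenerate} if this holds for all $w$.

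We use the coefficients of the cycles, taken up to rotation, as coordinates on the space of potentials. A subset is \emph{open} if it is a union of sets $\{F\neq0\}$, where each $F$ is a polynomial in finitely many coordinates.

\begin{lemma}
\label{lem:open}
The potentials on $Q$ which are non-degenerate along a given sequence form an open set.
\end{lemma}

\begin{proof}
We use induction on the length of the sequence. Let $k$ be its first term, and let $W_0$ be non-degenerate along it. Since $\mu_k(Q,W_0)$ is $2$-acyclic, the pairings between opposite arrows defined by the quadratic part of the premutation have maximal rank. Choose a nonzero maximal minor of each pairing, and let $F$ be the product of these minors, viewed as a polynomial in $W$.

On $\{F\neq0\}$ the reduction is given by a regular map \cite[Proposition 4.15]{DWZ}. That is, $\mu_k(Q,W)$ is right-equivalent to $(\mu_k(Q),H(W))$, where each coefficient of $H(W)$ is a polynomial in $1/F$ and finitely many coefficients of $W$. By induction, the potentials on $\mu_k(Q)$ which are non-degenerate along the rest of the sequence form an open set. Its preimage under $H$ is the required neighborhood of $W_0$.
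\end{proof}

\begin{lemma}
\label{lem:odd}
Let $(B,A)$ be a dominated pair with signed quiver $Q$, and let $(B',A')=\mu_k^+(B,A)$.
\begin{enumerate}
\item[(a)] Suppose that $W$ is odd and $\mu_k(Q,W)$ is $2$-acyclic. Then $(B',A')$ is dominated, and $\mu_k(Q,W)$ is right-equivalent to an odd potential on its signed quiver.
\item[(b)] If $(B',A')$ is dominated, then there is an odd $W$ such that $\mu_k(Q,W)$ is $2$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In the premutation, give $[\beta\gamma]$ the parity of the path $\beta\gamma$. Let the reversed arrow keep its parity if the original arrow ends at $k$, and change its parity if the original arrow starts at $k$. Then the premutation of an odd potential is odd.

In $Q$, the entry $a_{ij}$ is the number of odd arrows minus the number of even arrows joining $i$ and $j$. The composite arrows $i\to j$ contribute $-a_{ik}a_{kj}$ to this count. So, by Definition~\ref{def:mut} and \eqref{eq:dom-mut}, the same count in the premutated quiver, taken over arrows in both directions, is $a'_{ij}$. An odd $2$-cycle consists of one even and one odd arrow. Deleting it changes neither this count nor the net number $b'_{ij}$ of arrows.

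(a) The quadratic part of an odd potential pairs even arrows with odd ones. Hence a linear substitution preserving parities brings it to the form $\sum_p\xi_p\eta_p$, with all the arrows $\xi_p,\eta_p$ distinct. The reduction in \cite[Section 4]{DWZ} then writes the potential, up to rotation of cycles, as
\[
\sum_p(\xi_p\eta_p+\xi_pU_p+V_p\eta_p)+W_1,
\]
where $W_1$ does not involve the $\xi_p,\eta_p$. It substitutes $\xi_p\mapsto\xi_p-V_p$ and $\eta_p\mapsto\eta_p-U_p$, and iterates. Since the potential is odd, $V_p$ has the parity of $\xi_p$ and $U_p$ has that of $\eta_p$. So all the substitutions, and their limit, preserve parities. The reduced part is therefore an odd potential on the quiver obtained by deleting the odd $2$-cycles $\xi_p\eta_p$. If this quiver is $2$-acyclic, then the count above shows that $(B',A')$ is dominated and that this is its signed quiver.

(b) Choose a maximal family of odd $2$-cycles in the premutated quiver, no two of which share an arrow. Since $Q$ is $2$-acyclic, each of them has the form $[\beta\gamma]\delta$ with $\delta$ an arrow of $Q$. Let $W$ be the sum of the corresponding cycles $\beta\gamma\delta$. It is odd, and the reduction deletes exactly the chosen $2$-cycles.

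Suppose that the premutated quiver has $p$ even and $q$ odd arrows $i\to j$, and $p'$ even and $q'$ odd arrows $j\to i$. A $2$-cycle survives between $i$ and $j$ only if $p-q'$ and $q-p'$ are nonzero and of opposite signs. The sum of these two numbers is $b'_{ij}$ and their difference is $\pm a'_{ij}$. So this would give $|a'_{ij}|>|b'_{ij}|$, contrary to the hypothesis.
\end{proof}

Finally, let $(Q,W)$ be non-degenerate, and let $\Gamma$ be its completed Ginzburg dg algebra. It is generated by the arrows $\beta$ of $Q$ in degree $0$, opposite arrows $\beta^*$ in degree $-1$, and loops $t_i$ in degree $-2$. The differential is given by $d\beta^*=\partial_\beta W$ and $\sum_i dt_i=\sum_\beta[\beta,\beta^*]$. Let $\cD$ be the derived category of dg $\Gamma$-modules with finite-dimensional total cohomology. We need the following known facts; see \cite[Lemma 2.15, Theorem 3.2, Section 5]{KY}, \cite[Proposition 5.4]{KQ} and \cite[Section 7]{Ke}.

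\begin{proposition}
\label{prop:hearts}
\begin{enumerate}
\item[(a)] The category $\cD$ is $3$-Calabi--Yau. It has a bounded $t$-structure whose heart $\cA$ consists of the finite-dimensional $H^0(\Gamma)$-modules, with simple objects $S_1,\dots,S_n$. The graded space $\Ext^\bullet(S_i,S_j)$ has a basis consisting of the identity (if $i=j$) and of the duals of the generators $i\to j$ of $\Gamma$. A generator of degree $1-p$ contributes to $\Ext^p$.
\item[(b)] Let $\cH$ be obtained from $\cA$ by simple tilts, forward or backward, along a sequence $w$. Then $\cH$ has finite length, with simple objects $X_1,\dots,X_n$, and
\[
\Hom(X_i,X_i)=\CC,\qquad \dim\Ext^1(X_i,X_j)=[b^w_{ij}]_+.
\]
\item[(c)] The forward tilt of $\cH$ at $X_k$ has the simple objects $X_k[1]$ and $X_i'$ $(i\neq k)$, defined by the universal triangles
\[
X_i'\to X_i\to\Ext^1(X_i,X_k)^*\otimes X_k[1]\to .
\]
The backward tilt has the simple objects $X_k[-1]$ and $X_i'$ $(i\neq k)$, defined by
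\[
\Ext^1(X_k,X_i)\otimes X_k[-1]\to X_i\to X_i'\to .
\]
\end{enumerate}
\end{proposition}

Here the side on which $\Gamma$ acts is chosen so that arrows $i\to j$ contribute to $\Ext^1(S_i,S_j)$.

Call the heart $\cH$ of a bounded $t$-structure \emph{intermediate} if its objects have $\cA$-cohomology only in degrees $-1$ and $0$. In that case $\cT=\cH\cap\cA$ and $\cF=\cH[-1]\cap\cA$ form a torsion pair in $\cA$, and $(\cF[1],\cT)$ is a torsion pair in $\cH$ \cite[Lemma 1.1.2]{Po}. In particular, $\cT$ determines $\cH$, and every simple object of $\cH$ lies in $\cA$ or in $\cA[1]$.

We define hearts $\cH^w$, with simple objects $X_i^w$, starting from $\cA$. To obtain $\cH^{wk}$ from $\cH^w$, we tilt at $X_k^w$, forward if $X_k^w\in\cA$ and backward if $X^w_k\in\cA[1]$. The next lemma is known \cite{Na,Ke}, and we include its short proof.

\begin{lemma}
\label{lem:C}
Each $\cH^w$ is intermediate, and the class of $X_i^w$ in $K_0(\cD)=\ZZ^n$ is $c_i^w$. If $C^w=C^{w'}$, then $X_i^w\cong X_i^{w'}$ for all $i$.
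\end{lemma}

\begin{proof}
Assume the first sentence for $w$. The new simple objects are the shift of $X_k^w$, which lies in $\cA$ or $\cA[1]$, and the objects $X_i'$, which lie in $\cH^w$. Hence $\cH^{wk}$ is intermediate. The tilt is forward exactly when $\epsilon_k^w=1$, so Proposition~\ref{prop:hearts}(b),(c) gives the recursion \eqref{eq:c} for the classes.

Now let $C^w=C^{w'}$, and let $(\cT,\cF)$ and $(\cT',\cF')$ be the two torsion pairs. Let $\theta$ be the linear form with $\theta(c_i^w)=1$ for all $i$. It is positive on the nonzero objects of both hearts. So it is positive on the nonzero objects of $\cT$ and negative on those of $\cF'$. The image of a map from an object of $\cT$ to an object of $\cF'$ lies in $\cT\cap\cF'$, and is therefore zero. Thus $\cT\subseteq\cT'$, and by symmetry $\cT=\cT'$. The two hearts coincide, and their simple objects are matched by their classes.
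\end{proof}

\section{Proofs of Main Results}
\label{sec:proof}

We abbreviate $s_{\alpha_i}$ to $s_i$. The first lemma extracts a commutation relation from a square in the exchange graph, and the second applies it to an oriented cycle.

\begin{lemma}
\label{lem:square}
Let $A$ be consistent. Suppose that, for a sequence $w$ and distinct vertices $i,j,m$, we have
\[
b^w_{ij}=0,\qquad \epsilon_i^w=\epsilon_j^w=1,\qquad b^w_{mi}>0,\qquad b^w_{mj}>0,
\]
and that $b^w_{mi}$ is odd. Then $(l_i^w,l_j^w)=0$.
\end{lemma}

\begin{proof}
Since $b_{ij}^w=0$, the mutations at $i$ and $j$ commute, so $C^{wij}=C^{wji}$. The mutation at $i$ changes none of $c_j^w$, $l_j^w$, $b_{mj}^w$, and likewise with $i$ and $j$ exchanged. Omitting the superscript $w$ on the right-hand sides, we get
\begin{align*}
l_m^{wij}&=s_{l_j}s_{l_i}(l_m)=l_m-a_{im}l_i-(a_{jm}-a_{ij}a_{im})l_j,\\
l_m^{wji}&=s_{l_i}s_{l_j}(l_m)=l_m-(a_{im}-a_{ij}a_{jm})l_i-a_{jm}l_j .
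\end{align*}
By consistency these vectors define the same reflection, so they are proportional. As $l_i,l_j,l_m$ are linearly independent, the vectors are equal, and $a^w_{ij}a^w_{im}=0$. By \eqref{eq:parity}, $a^w_{im}$ is odd. Hence $a^w_{ij}=0$.
\end{proof}

\begin{lemma}
\label{lem:cycle}
Let $A$ be a consistent companion of $B$. Let $Z$ be a chordless oriented cycle of single arrows in $B$, and suppose that some vertex $v$ has exactly one arrow to each vertex of $Z$. Then $\prod_{\{i,j\}\in Z}(-a_{ij})=-1$.
\end{lemma}

\begin{proof}
Write $Z$ as $1\to2\to\dots\to d\to1$, and mutate at $2,3,\dots,d-1$ in this order. By induction on $k$, the following holds just before the mutation at $k$:
\begin{itemize}
\item the full subquiver on $1,k,k+1,\dots,d$ is an oriented cycle of single arrows;
\item $v$ has one arrow to $1$ and at least one arrow to each of $k,\dots,d$;
\item $c_i=l_i=\alpha_i$ for $k\leq i\leq d$, the vector $c_1$ is positive, and $l_1=s_{k-1}\cdots s_2(\alpha_1)$.
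\end{itemize}
The last mutation cancels the arrow $d\to1$. So Lemma~\ref{lem:square} applies to $(i,j,m)=(1,d,v)$, and $s_{d-1}\cdots s_2(\alpha_1)$ is orthogonal to $\alpha_d$.

Put $p_i=\prod_{j=1}^{i-1}(-a_{j,j+1})$. Since $Z$ is chordless, $s_{d-1}\cdots s_2(\alpha_1)=\sum_{i=1}^{d-1}p_i\alpha_i$, and the pairing of this vector with $\alpha_d$ is $a_{1d}-p_d$. Thus $p_d=a_{1d}$, and the product in the statement is $-a_{1d}p_d=-1$.
\end{proof}

\vskip 0.3cm
\noindent
{\bf Proof of Theorem~\ref{th:false}.}
Suppose that $A$ is a consistent companion of $B$, and first let $B$ contain $Q_5$. We mutate at $2$ and then at $1$. The arrows among $u,v,1,2,3$ after the first mutation are
\[
u\xrightarrow{2}v,\quad 1\xrightarrow{2}u,\quad v\xrightarrow{2}3,\quad v\to1,\quad 3\to u,\quad 2\to v,\quad 2\to1,\quad u\to2,\quad 3\to2,
\]
where a label gives the number of arrows. At this point $c_1=\alpha_1+\alpha_2$ is positive, $l_1=s_2(\alpha_1)$ and $l_v=s_2(\alpha_v)$. The second mutation adds two arrows $v\to u$ and two arrows $2\to u$. So, for $w=(2,1)$,
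\[
b^w_{uv}=0,\qquad b^w_{2u}=b^w_{2v}=1,\qquad c^w_u=\alpha_u,\qquad c^w_v=\alpha_v+\alpha_1+2\alpha_2 .
\]
Also $l_u^w=\alpha_u$ and $l_v^w=(s_2s_1s_2)s_2(\alpha_v)=s_2s_1(\alpha_v)$. Lemma~\ref{lem:square}, with $(i,j,m)=(u,v,2)$, gives
\begin{equation}
\label{eq:three}
0=(s_2s_1(\alpha_v),\alpha_u)=a_{vu}-a_{v1}a_{1u}-a_{v2}a_{2u}+a_{v1}a_{12}a_{2u}.
\end{equation}
This says that $(s_vs_1s_2s_us_2s_1)^2=1$, which is the relation that \cite[Theorem 1.2]{S3} attaches to the edge $u\to v$ and the two paths through $1$ and $2$.

The first term in \eqref{eq:three} is $\pm3$ and the other three are $\pm1$, so those three are equal. Comparing the last two gives $-a_{12}=a_{v1}a_{v2}$. The quiver $Q_5$ is invariant under the cyclic permutation of $1,2,3$, so the same argument gives $-a_{23}=a_{v2}a_{v3}$ and $-a_{31}=a_{v3}a_{v1}$. Therefore
\[
(-a_{12})(-a_{23})(-a_{31})=(a_{v1}a_{v2}a_{v3})^2=1 .
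\]
This contradicts Lemma~\ref{lem:cycle} for the cycle $1\to2\to3\to1$.

Now let $B$ contain $Q_{10}$. Consider the eleven chordless oriented cycles
\[
(x_0,x_1,x_2),\quad (y_2,y_1,y_0),\quad (x_i,x_{i+1},z_i),\quad (y_{i+1},y_i,z_i),\quad (x_i,z_{i-1},y_i,z_i),
\]
where $i\in\ZZ/3\ZZ$. Lemma~\ref{lem:cycle} applies to each of them, so the product of the eleven corresponding signs is $-1$. But each of the eighteen arrows of $Q_{10}$ not at $v$ lies on exactly two of these cycles, so the product is a square. This is again a contradiction.

For the last assertion, choose $\lfloor n/10\rfloor$ disjoint sets of ten vertices. For a uniformly random quiver with all $|b_{ij}|\leq N$, these sets span copies of $Q_{10}$ independently, each with the same positive probability. So the probability that none of them does tends to $0$. \qed

\vskip 0.3cm
\noindent
{\bf Proof of Theorem~\ref{th:criterion}.}
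Let $Q$ be the signed quiver of $(B,A)$. If (ii) holds, then Lemma~\ref{lem:odd}(a) shows that every pair obtained from $(B,A)$ by operations $\mu_k^+$ is dominated. By the first assertion of Lemma~\ref{lem:invariance}, each $(B^w,A^w)$ differs from such a pair by sign changes. This gives (i).

Assume (i). We claim that for each sequence $w$ there is an odd potential on $Q$ which is non-degenerate along $w$. We prove this for all totally dominated pairs at once, by induction on the length of $w$. The empty sequence is trivial, so let $w$ consist of $k$ followed by $w'$. Let $Q'$ be the signed quiver of $\mu_k^+(B,A)$, a pair which is totally dominated by Lemma~\ref{lem:invariance}.

In the vector space of odd potentials on $Q'$, consider those which are non-degenerate along $w'$ and those which are non-degenerate along $(k)$. Both sets are open by Lemma~\ref{lem:open}. The first is nonempty by induction, and the second by Lemma~\ref{lem:odd}(b). Hence some $W'$ lies in both. By Lemma~\ref{lem:odd}(a), $\mu_k(Q',W')$ is right-equivalent to an odd potential $W$ on the signed quiver of $\mu_k^+\mu_k^+(B,A)$. This pair differs from $(B,A)$ by a sign change, so $W$ is an odd potential on $Q$. Since $\mu_k(Q,W)$ is right-equivalent to $(Q',W')$, the claim follows.

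For each $w$ we can now choose a nonzero polynomial $F_w$ on the space of odd potentials, such that $F_w(W)\neq0$ implies non-degeneracy along $w$. The coefficients of all the $F_w$ generate a countable subfield of $\CC$. Take an odd potential whose coefficients at the odd cycles are algebraically independent over this subfield. It is non-degenerate, which proves (ii).

It remains to deduce the last two assertions from (ii). Let $W$ be odd and non-degenerate, and use the notation of Proposition~\ref{prop:hearts}. Give $\beta^*$ the parity opposite to that of $\beta$, and declare each $t_i$ odd. Since $W$ is odd, the differential of $\Gamma$ preserves parity. So there is an involution $\sigma$ of the dg algebra $\Gamma$ which acts by $-1$ on odd generators and fixes the even ones.

Let $\cD^\sigma$ be the derived category of dg modules over $\Gamma\rtimes\langle\sigma\rangle$ with finite-dimensional total cohomology. These are dg $\Gamma$-modules with a compatible decomposition into an even and an odd part. We write $\Pi$ for the exchange of the two parts. All $\Hom$ and $\Ext$ spaces below are taken in $\cD$. For $X,Y\in\cD^\sigma$, the involution acts on $\Hom(X,Y)$, and since we are in characteristic zero, the invariants are the morphisms in $\cD^\sigma$. For a finite-dimensional space $E$ with an action of $\sigma$, let $\sdim E$ be the trace of $\sigma$. Put
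\[
\chi(X,Y)=\sum_p(-1)^p\sdim\Ext^p(X,Y),\qquad
l(X)=\sum_{i,p}(-1)^p\sdim\bigl(H^p(X)_i\bigr)\,\alpha_i,
\]
where the subscript $i$ denotes the component at the vertex $i$. We claim that
\begin{equation}
\label{eq:euler}
\chi(X,Y)=(l(X),l(Y)).
\end{equation}
In each variable, both sides are additive on triangles and change sign under $\Pi$. Every object of $\cD^\sigma$ is an iterated extension of shifts of the even simple modules $S_i$ and of the $\Pi S_i$. So it suffices to take $X=S_i$ and $Y=S_j$.

The basis in Proposition~\ref{prop:hearts}(a) comes from the standard resolution of $S_i$, which is compatible with $\sigma$. So each basis element has the parity of its generator. For $i=j$, the identity and the odd class in $\Ext^3$ each contribute $1$, giving $2$. For $i\neq j$, an arrow $i\to j$ contributes through $\Ext^1$, and an arrow $j\to i$ contributes through $\Ext^2$ with the opposite parity. In both cases an odd arrow contributes $1$ and an even arrow contributes $-1$. The total is $a_{ij}$, which proves \eqref{eq:euler}.

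Next we show, by induction on $w$, that
\begin{equation}
\label{eq:lift}
X_i^w\text{ lifts to an object of $\cD^\sigma$ with }l(X_i^w)=l_i^w .
\end{equation}
Assume this for $w$, and omit the superscript. Let $i\neq k$. The space $\Ext^p(X_i,X_k)$ vanishes for $p\leq0$, because $X_i$ and $X_k$ are distinct simple objects of a heart. By Calabi--Yau duality it vanishes for $p\geq3$, and $\Ext^2(X_i,X_k)$ is dual to $\Ext^1(X_k,X_i)$. By Proposition~\ref{prop:hearts}(b), at most one of $\Ext^1(X_i,X_k)$ and $\Ext^1(X_k,X_i)$ is nonzero.

Let $E=\Ext^1(X_i,X_k)$ if $\epsilon_k=1$, and $E=\Ext^1(X_k,X_i)$ if $\epsilon_k=-1$. Then $\dim E=[\epsilon_kb_{ik}]_+$. If $E\neq0$, then \eqref{eq:euler} and the symmetry of the form give
\[
\sdim E=-(l_i,l_k).
\]
The universal morphism in Proposition~\ref{prop:hearts}(c) corresponds to the identity of $E$, so it is $\sigma$-invariant. Hence the triangle defining $X_i'$ lifts to $\cD^\sigma$, and
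\[
l(X_i')=l_i+(\sdim E)\,l_k=\begin{cases}s_{l_k}(l_i)&\text{if }\epsilon_kb_{ik}>0,\\ l_i&\text{otherwise}.\end{cases}
\]
Also $l(X_k[\pm1])=-l_k$. This is the recursion \eqref{eq:l}, so \eqref{eq:lift} holds.

Now suppose that $C^w=C^{w'}$. By Lemma~\ref{lem:C}, the objects $X_i^w$ and $X_i^{w'}$ are isomorphic in $\cD$. The space of morphisms between them is one-dimensional, so $\sigma$ acts on it by $1$ or $-1$. Accordingly, the lift of $X_i^{w'}$ is isomorphic in $\cD^\sigma$ to $X_i^w$ or to $\Pi X_i^w$. Hence $l_i^{w'}=\pm l_i^w$, and $r_i^{w'}=r_i^w$. So $A$ is consistent.

Finally, $X_i^w$ has a single nonzero cohomology module $M=M_{\mathrm{even}}\oplus M_{\mathrm{odd}}$. In terms of dimension vectors,
\begin{equation}
\label{eq:super}
\epsilon_i^wc_i^w=\underline{\dim}\,M_{\mathrm{even}}+\underline{\dim}\,M_{\mathrm{odd}},\qquad
\epsilon_i^wl_i^w=\underline{\dim}\,M_{\mathrm{even}}-\underline{\dim}\,M_{\mathrm{odd}}.
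\end{equation}
This gives the inequality between the coordinates. \qed

\vskip 0.3cm
\noindent
{\bf Proof of Theorem~\ref{th:classes}.}
In each case we find an ordering for which $(B,A_\prec)$ satisfies one of the conditions of Theorem~\ref{th:criterion}. In the signed quiver of $(B,A_\prec)$, an arrow $i\to j$ is odd exactly when $i\prec j$. We call such an arrow an \emph{ascent}. Recall that a companion is \emph{admissible} if the product of the $-a_{ij}$ along each chordless cycle is negative when the cycle is oriented, and positive when it is not.

(i) Write $B=B_0^w$ with $B_0$ acyclic, and let $A_0$ be the generalized Cartan matrix of $B_0$. All arrows in the signed quiver of $(B_0,A_0)$ are even. The zero potential is odd, and it is non-degenerate because it is the only potential on an acyclic quiver \cite[Corollary 7.4]{DWZ}. So $(B_0,A_0)$ is totally dominated.

Since all arrows are even, $M_{\mathrm{even}}$ and $M_{\mathrm{odd}}$ in \eqref{eq:super} are submodules. As $M$ is indecomposable, one of them is zero. Hence, up to sign changes, $A_0^w$ is the Gram matrix of the $c$-vectors. By \cite[Theorem 1.3]{S2}, that Gram matrix is an admissible companion of $B$.

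On the other hand, $B$ is totally proper by Neville's theorem \cite[Theorem 1.1]{Ne}. By \cite[Proposition 16.5]{FN}, the vertices can then be ordered so that $U+U^T$ is admissible, where $U$ is the upper unitriangular matrix with $B=U^T-U$. This companion is $A_\prec$ for the reversed ordering. Any two admissible companions of $B$ differ by sign changes \cite[Theorem 2.11]{S1}. So $(B,A_\prec)$ is obtained from $(B_0^w,A_0^w)$ by sign changes, and it is totally dominated by Lemma~\ref{lem:invariance}.

(ii) Call a triangle \emph{internal} if none of its sides lies on the boundary. The three sides of an internal triangle are distinct arcs, and they span an oriented $3$-cycle. The sum of these cycles is a non-degenerate potential \cite[Theorems 30, 31]{LF}. It therefore suffices to order the arcs so that each of these cycles has exactly one ascent.

Every component of the surface has boundary, and so it contains a triangle which is not internal. List the internal triangles by decreasing distance, in the dual graph, from the set of non-internal ones. Each of them shares a side with a triangle at smaller distance, and this side belongs to no earlier triangle of the list.

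We go through the list and insert arcs into the ordering. Let $x\to y\to z\to x$ be the current cycle, where $z$ is the side just described. Insert $x$ and $y$ anywhere, if they are not yet present. If $x\prec y$, insert $z$ between them. If $y\prec x$, insert $z$ before $y$. In both cases the cycle has exactly one ascent, and the earlier cycles are unaffected. At the end, insert the remaining arcs arbitrarily.

(iii) By \cite[Section 6]{BIRS}, this quiver carries a rigid potential, which is non-degenerate by \cite[Corollary 8.2]{DWZ}. The vertices are divided into rows, one for each letter, and the arrows within a row form a directed path. Each cycle of the potential consists of a path within one row, an arrow to another row, and an arrow back. Order the rows arbitrarily, and order each row so that none of its arrows is an ascent. Then each cycle of the potential has exactly one ascent, so the potential is odd.

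(iv) By (i) we may assume that $B$ is an oriented cycle on three vertices, possibly with multiple arrows. Choose an ordering in which exactly one of its three sides consists of ascents. Then $A_\prec$ is admissible. It is enough to show that, for $n=3$, the operations $\mu_k^\epsilon$ take admissible companions to admissible companions.

Let $A$ be admissible and let $i\to k\to j$ be a path. Then $a_{ij}a_{ik}a_{kj}$ is positive if $b_{ij}<0$, and nonpositive otherwise. So \eqref{eq:dom-mut} gives $|a'_{ij}|=|b_{ij}+b_{ik}b_{kj}|$, and $A'$ is a companion of $\mu_k(B)$. Put
\[
m(B)=b_{12}^2+b_{23}^2+b_{13}^2\mp|b_{12}b_{23}b_{13}|,
\]
with the minus sign exactly when $B$ is an oriented cycle. This is the Markov constant, which is invariant under mutation \cite{BBH}. For any companion,
\[
\det A=8-2(b_{12}^2+b_{23}^2+b_{13}^2)+2a_{12}a_{23}a_{13},
\]
so $A$ is admissible if and only if $\det A=8-2m(B)$. As $A$ and $A'$ are Gram matrices of two bases of the same lattice, they have the same determinant. Hence $A'$ is admissible. \qed

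\begin{thebibliography}{99}

\bibitem{AO} C. Amiot and S. Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014).

\bibitem{BGZ} M. Barot, C. Geiss and A. Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. 73 (2006).

\bibitem{BM} M. Barot and B. Marsh, \emph{Reflection group presentations arising from cluster algebras}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{BBH} A. Beineke, T. Br\"ustle and L. Hille, \emph{Cluster-cyclic quivers with three vertices and the Markov equation}, Algebr. Represent. Theory 14 (2011).

\bibitem{BIRS} A. Buan, O. Iyama, I. Reiten and D. Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011).

\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

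\bibitem{DWZ2} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010).

\bibitem{EJLL} T. J. Ervin, B. Jackson, K.-H. Lee and K. Lee, \emph{Mutations of reflections and existence of pseudo-acyclic orderings for type $A_n$}, arXiv:2108.03309.

\bibitem{FN} S. Fomin and S. Neville, \emph{Cyclically ordered quivers}, arXiv:2406.03604.

\bibitem{Ke} B. Keller, \emph{Cluster algebras and derived categories}, in: Derived categories in algebraic geometry, Eur. Math. Soc., 2012.

\bibitem{KY} B. Keller and D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

\bibitem{KQ} A. King and Y. Qiu, \emph{Exchange graphs and Ext quivers}, Adv. Math. 285 (2015).

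\bibitem{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. 98 (2009).

\bibitem{LLM} K.-H. Lee, K. Lee and M. R. Mills, \emph{Geometric description of $C$-vectors and real L\"osungen}, arXiv:1904.05752.

\bibitem{Na} K. Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013).

\bibitem{Ne} S. Neville, \emph{Mutation-acyclic quivers are totally proper}, arXiv:2409.17832.

\bibitem{Po} A. Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem{S1} A. Seven, \emph{Cluster algebras and semipositive symmetrizable matrices}, arXiv:0804.1456.

\bibitem{S2} A. Seven, \emph{Cluster algebras and symmetric matrices}, arXiv:1201.4270.

\bibitem{S3} A. Seven, \emph{Reflection group relations arising from cluster algebras}, arXiv:1210.6217.

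\bibitem{ST} D. Speyer and H. Thomas, \emph{Acyclic cluster algebras revisited}, arXiv:1203.0277.

\end{thebibliography}

\end{document}
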